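\documentclass[11pt,envcountsect]{llncs}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{microtype}

\def\eps{\varepsilon}
\def\Exp{\mathbb{E}}
\def\kCSP{{\sc Max}-$k$-CSP}
\def\kSAT{{\sc Max}-$k$-SAT}
\def\MC{{\sc Max}-CUT}
\def\MDC{{\sc Max}-DICUT}
\def\Greedy{\mathrm{Greedy}}

\title{Sub-exponential Approximation Schemes for CSPs:\\
from Sampling to Counting Mistakes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Fotakis, Lampis and Paschos (STACS~16) states that smooth
polynomials of degree $d$ and total weight $O(n^{d-1+\delta})$ can be maximized
over $\{0,1\}^n$, up to an additive error of $\eps n^{d-1+\delta}$, in
randomized time $2^{O(n^{1-\delta}\ln n/\eps^3)}$. It yields a sub-exponential
approximation scheme for \kCSP\ instances with $\Omega(n^{k-1+\delta})$
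constraints.

We give a short and elementary proof. We fix the variables one by one and let a
perceptron choose each value. The perceptron makes only $O(n^{1-\delta}/\eps^2)$
costly mistakes, so we can afford to try every possibility for where they occur.
The proof uses no probability, no linear programming and no induction on the
degree. It also gives slightly more than the original statement: the algorithm
is deterministic and runs in time $2^{O(n^{1-\delta}\ln n/\eps^2)}$.
\end{abstract}

\section{Introduction}
\label{s:intro}

For many Constraint Satisfaction Problems (CSPs), it is NP-hard to do
noticeably better than a random assignment \cite{H01}. Under the Exponential
Time Hypothesis (ETH), even time $2^{n^{1-\eps}}$ does not help for a problem
such as {\sc Max}-3-SAT \cite{MR10}. Dense instances behave very differently.
Arora, Karger and Karpinski \cite{AKK99} gave a polynomial-time approximation
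scheme for \kCSP\ with $\Omega(n^k)$ constraints, and Fernandez de la Vega
\cite{V96} independently gave one for dense \MC. Other schemes followed, based
on greedy placement \cite{GGR98,MS08,Y14}, matrix decompositions \cite{FK99} and
convex hierarchies \cite{BRS11,YZ14}.

Fotakis, Lampis and Paschos \cite{FLP16} showed how the running time degrades as
instances become sparser. Their main theorem concerns $n$-variate degree-$d$
polynomials that are $\beta$-smooth and $\delta$-bounded (see
Section~\ref{s:prelim}). With probability at least $1-8/n^2$, their algorithm
finds a binary vector whose value is within $\eps n^{d-1+\delta}$ of the
maximum, in time
\begin{equation}\label{eq:flp}
  2^{O(d^7\beta^3 n^{1-\delta}\ln n/\eps^3)}\,.
\end{equation}
This gives a $(1-\eps)$-approximation for \kCSP\ with $\Omega(n^{k-1+\delta})$
constraints, and they showed that the exponent $1-\delta$ is optimal under the
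ETH. Their proof decomposes the polynomial recursively, estimates every piece
from a sample, writes a linear program with a constraint for each piece, and
rounds its solution. The sampling and rounding errors must then be followed
through all levels of the recursion.

The shortest other route to the \kCSP\ result that we know of is correlation
rounding \cite{BRS11,RT12,YZ14,MR17}. Jain, Koehler and Risteski \cite{JKR19}
showed that it gives sub-exponential time whenever there are $\omega(n^{k-1})$
constraints. It requires the Sherali--Adams hierarchy, an entropy argument which
shows that conditioning reduces $k$-wise correlations, and a passage from
information bounds to the error of a rounding. For \MC, Bender and Krauthgamer
\cite{BK26} recently proved that in a graph of average degree $\Delta$, a sample
of $O(n/(\eps^2\Delta))$ vertices suffices to approximate the optimal value.
Their argument uses the minimax theorem, symmetrization and contraction.

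\smallskip\noindent\textbf{Our contribution}: We prove the main theorem of
\cite{FLP16} from first principles (Theorem~\ref{th:main}). The whole proof is
in Section~\ref{s:pip}, and it consists of a telescoping sum, a count of
monomials and the completion of a square. The algorithm is a single loop, run
once for each small set of variables. It is deterministic, and it replaces the
factor $d^7\beta^3/\eps^3$ in (\ref{eq:flp}) by $d^4\beta^2/\eps^2$. In
Section~\ref{s:log} we add that a randomized variant avoids the factor $\ln n$
in the exponent. For CSPs, comparable running times are available from the works
above, so the point of this paper is the proof. We do not revisit the lower
bounds of \cite{FLP16} or its result on $k$-{\sc Densest Subgraph}.

\smallskip\noindent\textbf{Techniques}: We turn an optimal solution
$\vec{x}^\ast$ into the output of the algorithm one variable at a time. The
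better value for the current variable is given by the sign of $g(\vec{x}^\ast)$,
where $g$ is a polynomial that the algorithm knows. Whatever the degree,
$g(\vec{x}^\ast)$ is a \emph{linear} function of the coefficients of $g$, and it
is the same linear function at every step. Predicting its sign is therefore a
task for the perceptron. Since the perceptron changes only when it is corrected,
a run is fully described by the set of steps at which corrections occur. We show
that a small set suffices, and we find it by exhaustive search.

The ingredients have well-known sources. Greedy placement analyzed through
hybrid solutions appears in the work of Goldreich, Goldwasser and Ron
\cite{GGR98} and of Mathieu and Schudy \cite{MS08}. These algorithms for dense
instances are the closest to ours, but they base their decisions on random
samples. The perceptron is due to Rosenblatt \cite{R58}, and
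Lemma~\ref{l:perceptron} is a form of the mistake bound of Block \cite{B62} and
Novikoff \cite{N62}. Describing a learner by its mistakes is standard in sample
compression \cite{FW95}, and Ben-David, P\'al and Shalev-Shwartz \cite{BPS09}
enumerate the rounds on which a learner's prediction is flipped in order to
build a small family of experts. We are not aware of an earlier approximation
scheme for CSPs that combines these ideas.

\section{Notation and Preliminaries}
\label{s:prelim}

Let $n\ge 2$ and $N=\{1,\ldots,n\}$. For a monomial $M$ in $x_1,\ldots,x_n$,
possibly with repeated variables, $|M|$ is its degree and $f_M$ is its
coefficient in the polynomial $f$. There are at most $n^\ell$ monomials of
degree $\ell$. We write $t^+=\max\{t,0\}$.

\smallskip\noindent{\bf Smooth Polynomials.}
Let $d\ge1$, $\beta\ge 1$ and $\delta\in(0,1]$. A polynomial $p$ of degree at
most $d$ is \emph{$\beta$-smooth} \cite{AKK99} if $|p_M|\le\beta n^{d-|M|}$ for
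all $M$. It is also \emph{$\delta$-bounded} \cite{FLP16} if
$\sum_{|M|=\ell}|p_M|\le\kappa\beta n^{d-1+\delta}$ for all $\ell$. Here
$\kappa\ge1$ is a fixed constant which, as in \cite{FLP16}, is hidden by the
$O$-notation. We denote by $\vec{x}^\ast$ a maximizer of $p$ over $\{0,1\}^n$,
and we let
\[ L=\sum_{|M|\ge 1}|p_M|\,. \]
We assume that $L>0$, since otherwise $p$ is constant. Any two values of $p$ on
$\{0,1\}^n$ differ by at most $L$. If $p$ is $\delta$-bounded, then
$L\le\kappa d\beta n^{d-1+\delta}$.

\smallskip\noindent{\bf An Inner Product.}
For polynomials $f$ and $g$ of degree at most $d-1$, we define
\[ \langle f,g\rangle=\sum_M n^{|M|}f_M\,g_M
   \qquad\mbox{and}\qquad \|f\|^2=\langle f,f\rangle\,. \]

\noindent{\bf Constraint Satisfaction Problems.}
A \kCSP\ instance has $n$ boolean variables and $m$ satisfiable constraints,
each on $k$ variables, and the goal is to satisfy as many as possible. As in
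\cite{FLP16}, $k$ is fixed and each set of $k$ variables carries at most a
constant number $b$ of constraints (this is automatic if no constraint is
repeated). A random assignment shows that $\mathrm{OPT}\ge m/2^k$.

Each constraint equals a multilinear polynomial with at most $2^k$ monomials,
whose coefficients have absolute value at most $2^k$. The sum $p$ of these
polynomials counts the satisfied constraints and has $L\le 4^km$. Since any
$\ell$ variables occur together in at most $bn^{k-\ell}$ constraints, $p$ is
$\beta$-smooth with $d=k$ and $\beta=2^kb$.

\section{Approximating \MC: Outline and Main Ideas}
\label{s:maxcut}

We begin with an informal account of a special case, namely \MC\ in a
$\Delta$-regular graph with $m=\Delta n/2$ edges. The proof in
Section~\ref{s:pip} does not depend on it.

Suppose that vertices $1,\ldots,i-1$ have been placed on sides
$z_1,\ldots,z_{i-1}\in\{0,1\}$, and imagine that vertices $i+1,\ldots,n$ are
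placed as in $\vec{x}^\ast$. Putting $i$ on side $1$ rather than on side $0$
gains $g_i(\vec{x}^\ast)$ edges, where
\[ g_i(\vec{x})=c_i-2\sum_{j>i,\ j\sim i}x_j
   \qquad\mbox{and}\qquad c_i=\Delta-2\sum_{j<i,\ j\sim i}z_j\,. \]
If we always chose the better side, the imagined cut would never shrink, and we
would end with an optimal cut. A wrong choice costs at most
$|g_i(\vec{x}^\ast)|$. So we need only the sign of $g_i(\vec{x}^\ast)$, and only
when $|g_i(\vec{x}^\ast)|>\eps\Delta$, because all other mistakes together cost
at most $\eps\Delta n=2\eps m$.

Now $g_i(\vec{x}^\ast)$ is the dot product of a known vector of length
$O(\sqrt{\Delta})$, with first entry $c_i/\sqrt{n}$, and the fixed unknown
vector $(\sqrt{n},\vec{x}^\ast)$, of length $O(\sqrt{n})$. By the classical
mistake bound, a perceptron that is corrected only on mistakes with
$|g_i(\vec{x}^\ast)|>\eps\Delta$ needs
$O(n\Delta/(\eps\Delta)^2)=O(n/(\eps^2\Delta))$ corrections. We cannot recognize
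these steps without $\vec{x}^\ast$, but we can try all sets of this many steps.
In the run that uses the right set, every costly decision is reversed before it
takes effect.

The general case needs two changes. Monomials of higher degree become additional
coordinates, and the threshold for a costly mistake grows with the length of
$g_i$, which takes care of irregular instances.

\section{Approximate Maximization of Smooth Polynomials}
\label{s:pip}

Throughout this section, $p$ is a $\beta$-smooth polynomial of degree at most
$d$.

\subsection{The Greedy Procedure}

Algorithm~\ref{alg:greedy} takes a set $F\subseteq N$ of steps. At step $i$, the
polynomial $w$ suggests a value for $z_i$. The suggestion is followed if
$i\notin F$. If $i\in F$, it is reversed and $w$ is updated. The polynomials
$g_i$ and $w$ have degree at most $d-1$, so a run takes $n^{O(d)}$ additions,
multiplications and comparisons.

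\begin{algorithm}[ht]
\caption{\label{alg:greedy}The procedure $\Greedy(F)$}
\begin{algorithmic}
\State $w\gets$ the zero polynomial
\For{$i=1,\ldots,n$}
  \State $g_i(\vec{x})\gets p(z_1,\ldots,z_{i-1},1,x_{i+1},\ldots,x_n)
                          -p(z_1,\ldots,z_{i-1},0,x_{i+1},\ldots,x_n)$
  \State \textbf{if} $\langle w,g_i\rangle\ge 0$
         \textbf{then} $(z_i,s_i)\gets(1,+1)$
         \textbf{else} $(z_i,s_i)\gets(0,-1)$
  \State \textbf{if} $i\in F$
         \textbf{then} $z_i\gets 1-z_i$ and $w\gets w-s_i\,g_i$
\EndFor
\State \Return $\vec{z}$
\end{algorithmic}
\end{algorithm}

For the analysis, we define the \emph{regret} of step $i$ as
$r_i=-s_i\,g_i(\vec{x}^\ast)$. This is what $p$ gains by reversing the
suggestion, when the earlier variables are set as in $\vec{z}$ and the later
ones as in $\vec{x}^\ast$. Note that $g_i$ and $r_i$ depend on $F$ only through
$F\cap\{1,\ldots,i-1\}$.

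Consider the hybrids $\vec{h}_i=(z_1,\ldots,z_i,x^\ast_{i+1},\ldots,x^\ast_n)$,
which lead from $\vec{h}_0=\vec{x}^\ast$ to $\vec{h}_n=\vec{z}$. If
$z_i=x_i^\ast$, then $\vec{h}_{i-1}=\vec{h}_i$. Otherwise,
$p(\vec{h}_{i-1})-p(\vec{h}_i)$ equals $r_i$ for $i\notin F$ and $-r_i$ for
$i\in F$. Summing over $i$ gives
\begin{equation}\label{eq:hybrid}
  p(\vec{x}^\ast)-p(\vec{z})\ \le\ \sum_{i\notin F}r_i^+\,,
  \qquad\mbox{provided that $r_i\ge0$ for all $i\in F$.}
\end{equation}

\subsection{The Size of the Polynomials $g_i$}

The following lemma is the only place where smoothness is used.

\begin{lemma}\label{l:norm}
Let $Q=d^2\beta n^{d-1}L$. For every $F$, we have $\sum_{i\in N}\|g_i\|^2\le Q$.
\end{lemma}
\begin{proof}
Monomials of $p$ that do not contain $x_i$ cancel in $g_i$. Every other monomial
factors uniquely as $x_iAB$, where $A$ is a monomial in $x_1,\ldots,x_i$ and $B$
is a monomial in $x_{i+1},\ldots,x_n$. It contributes either $p_{x_iAB}$ or $0$
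to the coefficient $g_{i,B}$ of $B$ in $g_i$. A monomial contains at most $d$
variables, so $\sum_{i,B}|g_{i,B}|\le dL$. Moreover, there are at most $n^\ell$
choices of $A$ of degree $\ell$, so
\[ |g_{i,B}|\le\sum_{\ell=0}^{d-1-|B|}n^\ell\cdot\beta n^{d-1-\ell-|B|}
   \le d\beta n^{d-1-|B|}\,. \]
Hence
$\sum_i\|g_i\|^2=\sum_{i,B}n^{|B|}g_{i,B}^2
 \le d\beta n^{d-1}\sum_{i,B}|g_{i,B}|\le Q$.
\qed\end{proof}

\subsection{Perceptron Lemma}

Next we bound the total regret of the corrected steps.

\begin{lemma}\label{l:perceptron}
For every $F$ and every $\eta>0$, we have
$\sum_{i\in F}\left(r_i-\eta\|g_i\|^2\right)\le d/(4\eta)$.
\end{lemma}
\begin{proof}
Let $\Phi(w)=w(\vec{x}^\ast)-\eta\|w\|^2$, which is initially $0$. By the choice
of $s_i$, we have $s_i\langle w,g_i\rangle\ge0$ just before the update at a step
$i\in F$. Therefore,
\[ \Phi(w-s_ig_i)-\Phi(w)
   =r_i+2\eta\,s_i\langle w,g_i\rangle-\eta\|g_i\|^2
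   \ \ge\ r_i-\eta\|g_i\|^2\,. \]
It remains to see that $\Phi$ never exceeds $d/(4\eta)$. Since $t-ct^2\le1/(4c)$
for all $t$ and all $c>0$, and since every monomial is $0$ or $1$ at
$\vec{x}^\ast$,
\[ \Phi(w)\le\sum_{|M|<d}\left(|w_M|-\eta n^{|M|}w_M^2\right)
   \le\sum_{\ell=0}^{d-1}n^\ell\cdot\frac{1}{4\eta n^\ell}
   =\frac{d}{4\eta}\,. \]
\qed\end{proof}

\subsection{Putting Everything Together}

We now choose $F$ to be the set of costly mistakes.

\begin{lemma}\label{l:few}
For every $\lambda>0$, there is a set $F$ of size at most
$K=dnQ/\lambda^2=d^3\beta n^dL/\lambda^2$ such that the output $\vec{z}$ of
$\Greedy(F)$ satisfies $p(\vec{z})\ge p(\vec{x}^\ast)-\lambda$.
\end{lemma}
\begin{proof}
Let $\tau=\lambda/(2n)$ and $\eta=\lambda/(2Q)$. For $i=1,\ldots,n$ in turn, put
$i$ in $F$ if and only if
\[ r_i>\tau+\eta\|g_i\|^2\,. \]
This is well defined, because $r_i$ and $g_i$ depend only on the earlier
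decisions. By Lemma~\ref{l:perceptron}, $|F|\,\tau\le d/(4\eta)$, that is,
$|F|\le K$. By (\ref{eq:hybrid}) and Lemma~\ref{l:norm},
\[ p(\vec{x}^\ast)-p(\vec{z})
   \le\sum_{i\notin F}\left(\tau+\eta\|g_i\|^2\right)
   \le n\tau+\eta Q=\lambda\,. \]
\qed\end{proof}

The approximation scheme runs $\Greedy(F)$ for every $F\subseteq N$ with
$|F|\le K$ and returns the output with the largest value of $p$. It needs no
knowledge of $\vec{x}^\ast$. It takes time $(n+1)^K n^{O(d)}$, and by
Lemma~\ref{l:few} its additive error is at most $\lambda$.

\begin{theorem}\label{th:main}
There is a deterministic algorithm which, given $\eps>0$ and an $n$-variate
degree-$d$ $\beta$-smooth $\delta$-bounded polynomial $p$, finds
$\vec{z}\in\{0,1\}^n$ with
$p(\vec{z})\ge p(\vec{x}^\ast)-\eps n^{d-1+\delta}$ in time
$2^{O(d^4\beta^2n^{1-\delta}\ln n/\eps^2)}$. In particular, its running time is
within the bound (\ref{eq:flp}).
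\end{theorem}
\begin{proof}
Recall that $L\le\kappa d\beta n^{d-1+\delta}$. We may assume that
$\eps<\kappa d\beta$, since otherwise every binary vector is good enough. We run
the scheme with $\lambda=\eps n^{d-1+\delta}$, for which
\[ K=\frac{d^3\beta n^dL}{\eps^2n^{2(d-1+\delta)}}
   \le\frac{\kappa d^4\beta^2n^{1-\delta}}{\eps^2}\,. \]
Since $\eps<\kappa d\beta$, we have $d^4\beta^2/\eps^2\ge d^2/\kappa^2$, so the
stated time bound absorbs the factor $n^{O(d)}$. For the same reason,
$d^4\beta^2/\eps^2\le\kappa d^5\beta^3/\eps^3$, which gives the last claim.
\qed\end{proof}

\noindent\textbf{\kCSP}: Let $\eps\in(0,1)$. We run the scheme on the polynomial
of Section~\ref{s:prelim} with $\lambda=\eps m/2^k\le\eps\,\mathrm{OPT}$, which
gives a $(1-\eps)$-approximation. Since $\beta=2^kb$ and $L\le4^km$, we have
$K=O(n^k/(\eps^2m))$. For $m=\Omega(n^{k-1+\delta})$, the running time is thus
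$2^{O(n^{1-\delta}\ln n/\eps^2)}$. This covers \MC, \MDC\ and \kSAT.

\section{Removing the Logarithmic Factor}
\label{s:log}

The proof of the main theorem is complete. We close by noting that the factor
$\ln n$ only pays for locating the corrections. It disappears if we allow
corrections just at random steps, an idea borrowed from label-efficient
prediction \cite{CLS05}.

\begin{theorem}\label{th:random}
The guarantee of Theorem~\ref{th:main} can also be achieved, with probability at
least $1-1/n^2$, in randomized time
$2^{O(d^4\beta^2n^{1-\delta}/\eps^2)}\,n^{O(d)}$.
\end{theorem}
\begin{proof}
Let $\lambda=\eps n^{d-1+\delta}/3$, $K=dnQ/\lambda^2$ and $\eta=\lambda/(2Q)$.
As before, $K=O(d^4\beta^2n^{1-\delta}/\eps^2)$. If $K\ge n$, we try all binary
vectors. Otherwise, we include each $i\in N$ in a set $R$ independently with
probability $q=K/n$. If $|R|\le3K$, we run $\Greedy(F)$ for all $F\subseteq R$.

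Consider the set $F$ obtained by putting $i$ in $F$, for $i=1,\ldots,n$ in turn,
if and only if $i\in R$ and $r_i>0$. By Lemma~\ref{l:perceptron},
\[ \sum_{i\in R}r_i^+=\sum_{i\in F}r_i
   \le\frac{d}{4\eta}+\eta\sum_{i\in R}\|g_i\|^2\,. \]
Both $r_i$ and $g_i$ are determined by $R\cap\{1,\ldots,i-1\}$, so they are
independent of the event $i\in R$. Taking expectations, dividing by $q$ and
using Lemma~\ref{l:norm}, we get
\[ \Exp\Big[\sum_{i\in N}r_i^+\Big]\le\frac{d}{4\eta q}+\eta Q=\lambda\,. \]
By (\ref{eq:hybrid}) and two applications of Markov's inequality, with
probability at least $1/3$ we have both $|R|\le3K$ and
$p(\vec{z})\ge p(\vec{x}^\ast)-3\lambda$. We return the best output over
$\lceil5\ln n\rceil$ independent choices of $R$.
\qed\end{proof}

\end{document}
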